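# A short proof of homology cobordism rigidity for Sol manifolds with first homology of order 16

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lidman and Pinzón-Caicedo used Heegaard Floer homology to prove that Sol rational homology spheres with first homology of order 16 are homology cobordant only if they are homeomorphic. We give a short classical proof. Each such manifold bounds a plumbing of two disc bundles over $\mathbb{RP}^2$, and one application of the $G$-signature theorem recovers the two Euler numbers. The argument extends to topological $\mathbb Z/2$-homology cobordisms.

## 1. Introduction

Homology has integer coefficients unless stated otherwise. A *homology cobordism* between closed oriented 3-manifolds $Y$ and $Y'$ is a compact oriented smooth 4-manifold $W$ with $\partial W=-Y\sqcup Y'$ such that both inclusions induce isomorphisms on homology.

**Theorem 1** (Lidman–Pinzón-Caicedo [LP]). *Let $Y$ and $Y'$ be oriented Sol rational homology spheres with $|H_1(Y)|=|H_1(Y')|=16$. Then $Y$ and $Y'$ are homology cobordant if and only if they are orientation-preserving homeomorphic.*

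**The previous proof.** The only earlier proof I know is that of [LP]. It constructs rational homology cobordisms to two dihedral manifolds and computes the induced maps on homology. It then tracks spin$^c$ structures and their Chern classes, and uses Doig's calculations to find twelve of the sixteen Heegaard Floer $d$-invariants. The sum of all sixteen comes from the L-space property of these manifolds, Rustamov's formula, and the splicing formula for the Casson–Walker invariant. The proof ends with three parity cases, two of which have subcases.

**What is new.** The proof in Sections 2–4 uses no Floer homology, spin$^c$ structures, Casson–Walker invariants, matrix calculations or parity cases. It uses no result of [LP]. A short addition in Section 5 gives the following stronger statement. To my knowledge it is new, since the $d$-invariant argument needs a smooth cobordism.

**Theorem 2.** *Let $Y,Y'$ be as in Theorem 1. Suppose that $-Y\sqcup Y'$ bounds a compact oriented topological 4-manifold $W$, and that both inclusions induce isomorphisms on homology with $\mathbb Z/2$ coefficients. Then $Y$ and $Y'$ are orientation-preserving homeomorphic.*

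**Sources of the method.** Signatures of prime-power covers were used as obstructions by Casson and Gordon [CG]. See [GL, CR] for applications to homology cobordisms of lens spaces, and [Cha] for a general framework. Massey [Ma] used signatures of branched covers to control normal Euler numbers of nonorientable surfaces. Crisp and Hillman [CH] used related methods to study embeddings of Seifert and Sol manifolds in 4-space. Our last step, which starts by summing the invariants, parallels the use of the sum of the $d$-invariants in [LP].

### Quoted results

Beyond basic topology, the proof of Theorem 1 uses two classical results.

**(A) The shape of Sol manifolds** ([Sc, §§4–5], [BRW, §9]). A Sol rational homology sphere is the union of two copies of the orientable twisted $I$-bundle over the Klein bottle, glued along their boundary tori.

**(B) The $G$-signature theorem** ([AS, §6]; see [Gi, Go] for topological proofs). Let a finite abelian group $G$ act on a compact oriented 4-manifold $X$, preserving orientation. For a character $\chi\colon G\to S^1$, let $\sigma_\chi(X)$ be the signature of the hermitian intersection form on the $\chi$-eigenspace of $H_2(X;\mathbb C)$. We write $\sigma_1$ when $\chi$ is trivial. Each $\sigma_\chi$ is additive under equivariant gluing along boundary components (Novikov additivity, [AS, §7]). Put
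$$\operatorname{Sign}(g,X)=\sum_\chi\chi(g)\,\sigma_\chi(X).$$
If $X$ is closed and the action is smooth, then:

- $\operatorname{Sign}(g,X)=0$ when $g$ has no fixed points.
- When $g$ is an involution, $\operatorname{Sign}(g,X)$ is the normal Euler number (self-intersection number) of the 2-dimensional part of its fixed set. Isolated fixed points contribute nothing.

We use this together with Fourier inversion, which gives
$$|G|\,\bigl(\sigma_1(X)-\sigma_\chi(X)\bigr)=\sum_{g\ne0}\bigl(1-\overline{\chi(g)}\bigr)\operatorname{Sign}(g,X).\tag{1}$$

## 2. A plumbing of two projective planes

The twisted $I$-bundle in (A) is
$$N=\bigl(\mathbb R\times[-1,1]\times S^1\bigr)\big/\,(s,t,u)\sim(s+1,-t,\bar u).$$
Forgetting $u$ makes $N$ a circle bundle over the Möbius band, with a section $u=1$. We have $H_1(N)=\mathbb Z\,c\oplus(\mathbb Z/2)f$, where $c$ is the core of the section and $f$ is the fibre. The fibre and the boundary of the section form a basis of $H_1(\partial N)$. So the map $H_1(\partial N)\to H_1(N)$ has kernel $\langle 2f\rangle$, and its image $\langle 2c,f\rangle$ has index two.

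Let $Y$ be as in Theorem 1. Write $Y=N_1\cup_T N_2$ as in (A), with corresponding curves $c_i$ and $f_i$. Put $G=H_1(Y)$, and let $K\subset G$ be the image of $H_1(T)$.

**Lemma 3.**

(a) *The fibres $f_1,f_2$ form a basis of $H_1(T)$, and $K=\langle f_1,f_2\rangle\cong(\mathbb Z/2)^2$.*

(b) *Every character of $G$ of order four is nontrivial on $K$. Every character with $\chi(f_1)\neq\chi(f_2)$ has order four.*

*Proof.* By Mayer–Vietoris, $K$ is the quotient of $H_1(T)$ by the sum of the kernels of the two maps $H_1(T)\to H_1(N_i)$, and $G/K$ is the direct sum of their cokernels. Thus
$$K\cong H_1(T)/\langle 2f_1,2f_2\rangle,\qquad G/K\cong(\mathbb Z/2)^2.$$
Since $|G|=16$, we have $|K|=4$. This forces $\langle 2f_1,2f_2\rangle=2H_1(T)$, which proves (a).

It follows that $4G=0$, and that characters trivial on $K$ have order at most two. Now suppose that $\chi(f_1)\neq\chi(f_2)$, say $\chi(f_1)=1$ and $\chi(f_2)=-1$. As $K$ is also generated by $f_1$ and $2c_1$, we must have $\chi(c_1)^2=-1$. So $\chi$ has order four. ∎

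Isotope the gluing map to be linear. By Lemma 3(a), we can identify $T$ with $\{(z,w)\in\mathbb C^2:|z|=|w|=1\}$ so that $w$ is the fibre coordinate of $N_1$ and $z$ is the fibre coordinate of $N_2$. Filling the fibres of $N_i$ with discs gives a disc bundle $E_i$ over the Möbius band. Form
$$P=E_1\ \cup_{S^1\times D^2}\ (D^2\times D^2)\ \cup_{D^2\times S^1}\ E_2,$$
with corners rounded and oriented so that $\partial P=Y$.

The discs $D^2\times0$ and $0\times D^2$ cap off the zero sections of $E_1$ and $E_2$. This gives two projective planes $F_1,F_2$ meeting transversely in one point, and $P$ is the plumbing of their normal disc bundles. In particular $P\simeq\mathbb{RP}^2\vee\mathbb{RP}^2$, so $H_2(P;\mathbb C)=0$. Let $e_i\in\mathbb Z$ be the normal Euler number of $F_i$.

The next lemma is a standard fact about plumbing (compare [Ne]).

**Lemma 4.** *The unordered pair $\{e_1,e_2\}$ determines $Y$ up to orientation-preserving homeomorphism.*

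*Proof.* A 2-disc bundle over $\mathbb{RP}^2$ with oriented total space is determined by its Euler number. To plumb two such bundles, one chooses an orientation-preserving trivialization of each over a disc, and then interchanges base and fibre. Up to isotopy, any two such trivializations agree or differ by reflecting both base and fibre. That double reflection is itself realized by sliding the disc around an orientation-reversing loop in $\mathbb{RP}^2$. So the plumbing is independent of the choices. It is also symmetric in the two bundles. ∎

## 3. The branched cover

Let $\widetilde Y\to Y$ be the universal abelian cover. It has 16 sheets and deck group $G$.

**Lemma 5.** *The $G$-manifold $\widetilde Y$ bounds a compact oriented smooth $G$-manifold $\widetilde P$ with the following properties.*

(a) *The fixed set of $f_i$ is a closed surface with normal Euler number $4e_i$. The fixed set of $f_1+f_2$ is finite. Elements outside $K$ have no fixed points.*

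(b) *If $\chi$ is trivial or has order four, then $\sigma_\chi(\widetilde P)=0$.*

*Proof.* We repeat the construction of $P$ upstairs. Since $f_i$ has order two in $G$, the preimage of $N_i$ is a circle bundle whose fibres double cover those of $N_i$. The deck transformation $f_i$ rotates each of these fibres by $\pi$. By Lemma 3(a), the preimage of $T$ consists of four tori. Each covers $T$ by $(z,w)\mapsto(z^2,w^2)$, and $K$ acts on each by the four maps $(z,w)\mapsto(\pm z,\pm w)$.

Fill the fibres with discs, and insert a bidisc $D^2\times D^2$ at each of the four tori. The result $\widetilde P$ is a plumbing of disc bundles over two closed, possibly disconnected, surfaces $\widetilde F_1$ and $\widetilde F_2$. These surfaces meet at the centres of the four bidiscs. The action of $G$ extends linearly over the discs and bidiscs, and we round corners equivariantly. Then $\widetilde P/G=P$, and $\widetilde F_i$ is the preimage of $F_i$.

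(a) The four centres have stabilizer $K$. The other points of $\widetilde F_i$ have stabilizer $\langle f_i\rangle$. All remaining points have trivial stabilizer. This identifies the fixed sets, and shows that the branched cover $\widetilde F_i\to F_i$ has degree $8$.

The pullback of the normal bundle of $F_i$ therefore has Euler number $8e_i$. This pullback is the normal bundle of $\widetilde F_i$ divided by the fibrewise action of $\pm1$. Dividing by $\pm1$ doubles the Euler number, so $\widetilde F_i$ has normal Euler number $4e_i$.

(b) The plumbing $\widetilde P$ deformation retracts to $\widetilde F_1\cup\widetilde F_2$. Hence $H_2(\widetilde P;\mathbb C)$ is spanned by the fundamental classes of the orientable components of $\widetilde F_1$ and of $\widetilde F_2$. Each component of $\widetilde F_i$ maps onto $F_i$, so it contains a coordinate disc of one of the bidiscs. The group $K$ preserves that disc and its orientation, so it preserves the component and its fundamental class.

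Thus $K$ acts trivially on $H_2(\widetilde P;\mathbb C)$. By Lemma 3(b), the eigenspace of each character of order four is zero. The eigenspace of the trivial character is $H_2(\widetilde P/G;\mathbb C)=H_2(P;\mathbb C)$, which is also zero. ∎

## 4. Proof of Theorem 1

If $Y$ and $Y'$ are orientation-preserving homeomorphic, then they are orientation-preserving diffeomorphic, and the product is a homology cobordism.

Conversely, let $W$ be a homology cobordism from $Y$ to $Y'$. Use primes for the objects associated with $Y'$. Identify $H_1(Y)=H_1(W)=H_1(Y')=G$ by the inclusions. We do not assume that this identification matches $K$ with $K'$. The $G$-cover $\widetilde W$ of $W$ is a cobordism from $\widetilde Y$ to $\widetilde Y'$ with a free $G$-action.

For a character $\chi$ of $G$ of order four, put
$$r(\chi)=\sum_{i:\ \chi(f_i)=-1}e_i,\qquad r'(\chi)=\sum_{i:\ \chi(f'_i)=-1}e'_i .$$
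We show that $r=r'$, and then read off the Euler numbers.

**Step 1: the signature formula.** Consider the closed oriented $G$-manifold
$$X=\widetilde P\cup\widetilde W\cup(-\widetilde P').$$
By Lemma 5(a), every nonzero element of $G$ with a fixed point in $X$ is an involution. By (B), only the surfaces $\widetilde F_i$ and $\widetilde F_i'$ contribute to (1). So
$$
\begin{aligned}
16\bigl(\sigma_1(X)-\sigma_\chi(X)\bigr)
&=\sum_{i=1}^2\bigl(1-\chi(f_i)\bigr)4e_i-\sum_{i=1}^2\bigl(1-\chi(f'_i)\bigr)4e'_i\\
&=8\bigl(r(\chi)-r'(\chi)\bigr).
\end{aligned}
$$
By additivity and Lemma 5(b), this becomes
$$r(\chi)-r'(\chi)=2\bigl(\sigma_1(\widetilde W)-\sigma_\chi(\widetilde W)\bigr).\tag{2}$$

**Step 2: the right side of (2) vanishes.** Any double cover of pairs $(\widehat A,\widehat B)\to(A,B)$ has an exact transfer sequence
$$H_k(A,B;\mathbb Z/2)\to H_k(\widehat A,\widehat B;\mathbb Z/2)\to H_k(A,B;\mathbb Z/2).$$
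We have $H_*(W,Y;\mathbb Z/2)=0$, and $\widetilde W\to W$ is a tower of four double covers. Hence $H_*(\widetilde W,\widetilde Y;\mathbb Z/2)=0$. The integral homology is finitely generated, so $H_*(\widetilde W,\widetilde Y;\mathbb C)=0$ as well.

Every class in $H_2(\widetilde W;\mathbb C)$ therefore comes from the boundary, and the intersection form of $\widetilde W$ is zero. By (2), $r(\chi)=r'(\chi)$ for every $\chi$ of order four.

**Step 3: the values of $r$ determine $\{e_1,e_2\}$.** Each character of $K$ has four extensions to $G$. By Lemma 3(b), the values of $r$ on the characters of order four, listed with multiplicity, are
$$e_1\ \ (4\text{ times}),\qquad e_2\ \ (4\text{ times}),\qquad e_1+e_2\ \ (n\text{ times}).$$
Here $n\geq0$, and $8+n$ is the number of characters of $G$ of order four. The same description holds for $r'$, with the same $n$.

By Step 2 the two lists agree as multisets. Summing them gives
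$$(4+n)(e_1+e_2)=(4+n)(e_1'+e_2'),$$
so $e_1+e_2=e_1'+e_2'$. Deleting $n$ copies of this number from both lists shows that $\{e_1,e_2\}=\{e_1',e_2'\}$. By Lemma 4, $Y$ and $Y'$ are orientation-preserving homeomorphic. ∎

## 5. Proof of Theorem 2

This section is not needed for Theorem 1. It uses two more standard facts about a finite abelian group $G$.

**(C)** The fundamental class gives an isomorphism $\Omega_3^{SO}(BG)\cong H_3(BG)$. This follows from the bordism spectral sequence [CF], because $\Omega^{SO}_k=0$ for $k=1,2,3$.

**(D)** If $G$ acts freely on a closed oriented topological 4-manifold $Z$, preserving orientation, then $\operatorname{Sign}(g,Z)=0$ for all $g\neq0$ [Wa, §14B]. Equivalently, $\sigma_\chi(Z)$ is independent of $\chi$.

Let $W$ be as in Theorem 2. The groups $H_*(W,Y)$ and $H_*(W,Y')$ are finite of odd order. So $H_1(W)$ is finite, and both $H_1(Y)$ and $H_1(Y')$ map isomorphically onto its 2-primary summand $G$. The projection $H_1(W)\to G$ defines a $G$-cover $\widetilde W$ with boundary $-\widetilde Y\sqcup\widetilde Y'$. The transfer argument in Step 2 applies unchanged, so $\sigma_\chi(\widetilde W)=0$ for all $\chi$.

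The classifying map $\partial W\to BG$ extends over $W$, so it sends the fundamental class to zero. By (C), there is a *smooth* oriented cobordism $\widetilde V$ from $\widetilde Y$ to $\widetilde Y'$ with a smooth free $G$-action extending the given actions. Applying (D) and additivity to $\widetilde V\cup(-\widetilde W)$ shows that $\sigma_\chi(\widetilde V)$ is independent of $\chi$.

Step 1 holds for any smooth oriented cobordism from $\widetilde Y$ to $\widetilde Y'$ with such an action. So (2) holds with $\widetilde V$ in place of $\widetilde W$, and it gives $r=r'$. Step 3 completes the proof. ∎
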